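\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
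\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}

\title{Coset singular vectors and Uglov functions\\ at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Vargulevich proved that singular vectors of the $\mathcal N=1$ super-Virasoro algebra are Uglov symmetric functions of order $l=2$. We extend this theorem to every order $l\ge2$ and every rank $N\ge2$, with the super-Virasoro algebra replaced by the coset algebra $\cA(N,l)$. We also prove a converse, which for $N=2$ determines all singular vectors of all Fock modules, and an irreducibility criterion. The Uglov parameter need not be generic: only $\gamma\in\Q_{\le0}\cup\{1\}$ is excluded.
\end{abstract}

\section{Introduction}

Free field realizations often turn singular vectors into classical symmetric functions. For the Virasoro algebra one obtains Jack functions of rectangular shape \cite{MY}, and for the $W_N$ algebra Jack functions whose diagram has at most $N-1$ corners \cite{AMOS}. The $q$-deformed algebras give Macdonald functions in the same way \cite{SKAO,AKOS}.

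When $q,t$ tend to a root of unity of order $l$, Macdonald functions become the Uglov functions $P_\lambda^{(\gamma,l)}$ of \cite{Ug}. The AGT correspondence on $\C^2/\mathbb Z_l$ \cite{BF,NT} suggests that the relevant algebra is then
\begin{equation}\label{eq:ANl}
\cA(N,l)=\cH\times\widehat{\mathfrak{sl}}(l)_N\times
\frac{\widehat{\mathfrak{sl}}(N)_k\times\widehat{\mathfrak{sl}}(N)_l}{\widehat{\mathfrak{sl}}(N)_{k+l}},
\end{equation}
where $\cH$ is a Heisenberg algebra. For $N=l=2$ the coset corresponds to the Neveu--Schwarz--Ramond (NSR) algebra. Its singular vectors were conjectured in \cite{BBT} to be the functions $P^{(\gamma,2)}_{(r^s)}$, and Bershtein and Vargulevich \cite{BV} proved this in both sectors. For general $l$, the case $N=1$ was studied in \cite{Sp}, and parafermions were found in the limit of the screening currents in \cite{IOY}. We know of no earlier proof of the singular vector formula for $l>2$, or for $l=2$ and $N>2$.

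In this paper we treat all $N,l\ge2$. The algebra acts on Fock modules $F\cong\Lambda^{\otimes N}$, where $\Lambda$ is the ring of symmetric functions, with parameters $u_i\in\C$ and $\sigma_i\in\mathbb Z/l\mathbb Z$. For $N=2$ we show that $F$ has a singular vector of degree $n>0$ if and only if
\[
u_2-u_1=r-\gamma s,\qquad \sigma_2-\sigma_1\equiv r-s \pmod l,\qquad rs=n
\]
for some positive integers $r,s$. This vector is unique up to a scalar and is given by $P^{(\gamma,l)}_{(r^s)}$. For general $N$, every Uglov function with at most $N-1$ corners is the component in the first factor of a singular vector. We decide exactly when singular vectors are determined by this component, and in that case we find all of them.

The proof in \cite{BV} uses the absence of a first order correction to Macdonald functions at $q,t\to-1$, a feature of $l=2$. We work with the coset directly. Its free field realization is obtained by the method of \cite{ACL}, and singular vectors are constructed by screening operators, following \cite{AMOS}. The converse uses Hamiltonians of spin Calogero--Sutherland type \cite{Ug}. Such operators were proposed for the NSR case in \cite{Ya}, but their spectrum is degenerate, as pointed out in \cite{BV}. Our argument needs only that they separate the diagrams obtained from a given one by adding a box of a given colour.

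Section~\ref{sec:Uglov} collects properties of Uglov functions. The coset algebra is defined in Section~\ref{sec:coset} and bosonized in Section~\ref{sec:bos}. Section~\ref{sec:scr} constructs the screening operators. The main result, Theorem~\ref{th:main}, is stated and proved in Section~\ref{sec:main}, using one proposition established in Section~\ref{sec:Ham}.

\section{Uglov symmetric functions}\label{sec:Uglov}

We follow the notation of \cite{Mac}. Thus $\Lambda=\C[p_1,p_2,\dots]$, the $s_\lambda$ are Schur functions, $\lambda'$ is the transposed partition, and $<$ is the dominance order. We write $\partial_n=\partial/\partial p_n$. A pair $(r,s)$ is a \emph{corner} of $\lambda$ if $\lambda_s=r>\lambda_{s+1}$. Removing the corresponding box gives $\lambda-(r,s)$.

Throughout, $l\ge2$, the sign $\equiv$ means congruence modulo $l$, and $\gamma\in\C\setminus(\Q_{\le0}\cup\{1\})$. Put $\gamma_n=\gamma$ if $n\equiv0$ and $\gamma_n=1$ otherwise. For integers $r,s,r',s'$ we have
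\begin{equation}\label{eq:sep}
(r-r')(s-s')<0\quad\Longrightarrow\quad r-\gamma s\ne r'-\gamma s'.
\end{equation}

\begin{define}
Let $\omega=e^{2\pi\mathrm i/l}$. The \emph{Uglov function} $P_\lambda=P_\lambda^{(\gamma,l)}$ is the limit of the Macdonald function $P_\lambda(q,t)$ at $q=\omega e^{\hbar}$, $t=\omega e^{\gamma\hbar}$, $\hbar\to0$. We put $P^*_\lambda=P_\lambda^{(1/\gamma,l)}$.
\end{define}

\begin{proposition}\label{prop:U}
The limit exists and has the following properties.
\begin{enumerate}
\item[\rm(U1)] $P_\lambda=s_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}s_\mu$, where the $c_{\lambda\mu}$ are rational in $\gamma$ with poles in $\Q_{\le0}$. The $P_\lambda$ are orthogonal, with nonzero norms, for the bilinear form in which $1$ has norm $1$ and $p_n$ is adjoint to $n\gamma_n^{-1}\partial_n$.
\item[\rm(U2)] $\partial_1P_\lambda=\sum c_\lambda^{r,s}P_{\lambda-(r,s)}$, summed over the corners of $\lambda$, and all $c_\lambda^{r,s}\ne0$.
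\item[\rm(U3)] $\exp\bigl(-\sum_n p_np_n(y)/n\bigr)=\sum_\lambda(-1)^{|\lambda|}P_\lambda P^*_{\lambda'}(y)$. The substitution $p_n\mapsto-\gamma_n^{-1}p_n(y)$ takes $P_\lambda$ to a nonzero multiple of $P^*_{\lambda'}(y)$.
\item[\rm(U4)] In $r$ variables, $P^*_{\mu+(1^r)}=y_1\cdots y_rP^*_\mu$, so the $P^*_\mu$ extend to a basis of symmetric Laurent polynomials. Let $\langle f\rangle_r$ be the coefficient of $P^*_0=1$ in $f$. Then $\langle P^*_\mu(y)P^*_\nu(y^{-1})\rangle_r\ne0$ if and only if $\mu=\nu$. If $\gamma^{-1}=1+lm$ with $m\in\mathbb Z_{>0}$, then
\[
\langle f\rangle_r=\frac{\CT(w_mf)}{\CT(w_m)},\qquad w_m=\prod_{i\ne j}(1-y_i/y_j)(1-y_i^l/y_j^l)^m,
\]
where $\CT$ is the constant term.
\end{enumerate}
\end{proposition}

\begin{proof}
For integers $A,B\ge0$ the ratio $(1-q^{A+1}t^B)/(1-q^At^{B+1})$ tends to $1$ or to $(A+1+\gamma B)/(A+\gamma(B+1))$, and so has a finite nonzero limit. The norms of Macdonald functions, their Pieri coefficients, and the terms of the tableau formula are products of such ratios and their inverses \cite[VI, (6.19), (6.24), (7.13$'$)]{Mac}. So are the constant term norms divided by the norm of $1$ \cite[VI.9, Example 1]{Mac}. Hence we may pass to the limit in these formulas and in \cite[VI, (4.7), (4.17), (5.1), (5.4), (9.5)]{Mac}. If $\gamma^{-1}=1+lm$, the weight function of $P_\mu(t,q)$ is $\prod_{i\ne j}(y_i/y_j;t)_{1+lm}$. It tends to $w_m$, and $\CT(w_m)>0$ because $w_m\ge0$ on the torus.
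\end{proof}

\section{Coset algebra}\label{sec:coset}

Fix $N\ge2$. We relate the level $k$ to $\gamma$ by
\[
\kappa=k+N,\qquad \gamma=\frac{\kappa}{\kappa+l}.
\]
Let $V^k$ be the universal affine vertex algebra of $\mathfrak{gl}_N$ for the form $k\tr XY+\tr X\tr Y$. Its currents are denoted by $K(X)$, and $K^{ij}=K(\epsilon_{ij})$ for the matrix units $\epsilon_{ij}$.

Let $\cE$ be generated by fermions $\psi_a,\psi_a^*$, $0\le a<l$, of conformal weights $0$ and $1$, with $\psi_a(z)\psi_b^*(w)\sim\delta_{ab}/(z-w)$. The letter $x$ always denotes a vector $(x_a)_{a\in\mathbb Z/l\mathbb Z}$ with $\sum x_a=0$. Put
\[
E_{ab}=\no{\psi_a\psi^*_b},\qquad I=\sum_aE_{aa},\qquad E_x=\sum_ax_aE_{aa},\qquad T_x=\sum_ax_a\no{\partial\psi_a\,\psi_a^*}.
\]
A superscript $i$ refers to the $i$-th factor of a tensor power. In $\cE^{\otimes N}$ put
\[
J_{ab}=\sum_iE^i_{ab},\quad J_x=\sum_iE^i_x,\quad E^{ij}=\sum_a\no{\psi^i_a\psi^{*j}_a},\quad E_x^{ij}=\sum_ax_a\no{\psi^i_a\psi^{*j}_a},
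\]
and $E(X)=\sum X_{ij}E^{ij}$, $E_x(X)=\sum X_{ij}E_x^{ij}$.

\begin{define}
The \emph{coset algebra} $\cA$ is the commutant of the currents $\Delta(X)=K(X)+E(X)$ in $V^k\otimes\cE^{\otimes N}$. As in \cite{CL,ACL}, we form it as a family, here over the ring $\C[\kappa^{\pm1},(\kappa+l)^{-1}]$, and then specialize $\kappa$.
\end{define}

The same convention applies to the commutants and kernels below. The traceless currents $E(X)$ generate $\widehat{\mathfrak{sl}}(N)_l$, and the traceless combinations of the $J_{ab}$ generate $\widehat{\mathfrak{sl}}(l)_N$. Thus $\cA$ is an extension of the product \eqref{eq:ANl}. The currents $W_x$ in the next lemma play the role of the supercurrent of the NSR algebra.

\begin{lemma}
The algebra $\cA$ contains $\widetilde J_{ab}=J_{ab}-\delta_{ab}\kappa^{-1}K(1)$ and
\[
W_x=\sum_{i,j}K^{ij}E^{ji}_x-k\sum_iT^i_x-\kappa^{-1}K(1)J_x .
\]
\end{lemma}

\begin{proof}
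Each of the five terms above is $\mathfrak{gl}_N$-invariant and, since $\sum x_a=0$, is killed by $\Delta(X)_{(n)}$ for $n\ge2$. The operator $\Delta(X)_{(1)}$ acts by
\begin{gather*}
J_{ab}\mapsto\delta_{ab}\tr X,\qquad K(1)\mapsto\kappa\tr X,\qquad K(1)J_x\mapsto\kappa J_x\tr X,\\
\textstyle\sum K^{ij}E^{ji}_x\mapsto kE_x(X)+J_x\tr X,\qquad \sum T^i_x\mapsto E_x(X).\qedhere
\end{gather*}
\end{proof}

\section{Bosonization}\label{sec:bos}

For a field $A(z)$ of conformal weight $h$, let $A[n]$ be the coefficient of $z^{-n-h}$. Let $\cH$ be generated by a current $b$ with $b(z)b(w)\sim\kappa/(z-w)^2$, and let $\cV\subset\cH\otimes\cE$ be the commutant of $b+I$. For $1\le i<N$ put
\[
V_i(z)=\no{\exp\Bigl(\kappa^{-1}\!\int^z(b^i-b^{i+1})\Bigr)},\qquad Q_i=\Res_zE^{i+1,i}(z)V_i(z).
\]
The operator $V_i$ raises $b^i[0]$ by $1$ and lowers $b^{i+1}[0]$ by $1$, and $Q_i$ commutes with all $b^j+I^j$. Let $\cW_i$ be the kernel of $Q_i$ in $\cV^{\otimes N}$. Then $\cW_i=\cV^{\otimes(i-1)}\otimes\cW\otimes\cV^{\otimes(N-i-1)}$, where $\cW$ is the kernel for $N=2$.

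\begin{proposition}\label{prop:bos}
There is a homomorphism of vertex algebras $\Upsilon\colon\cA\to\bigcap_i\cW_i$ such that, with $\mathbf b=\sum_ib^i$,
\begin{align}
\Upsilon(\widetilde J_{ab})&=J_{ab}-\delta_{ab}\kappa^{-1}\mathbf b,\label{eq:J}\\
\Upsilon(W_x)&=\sum_i\bigl(b^iE^i_x-(\kappa-1)T^i_x+(N-i)\partial E^i_x\bigr)+\sum_{i<j}\sum_{a,c}x_aE^i_{ac}E^j_{ca}-\kappa^{-1}\mathbf bJ_x.\label{eq:W}
\end{align}
\end{proposition}

\begin{proof}
We recall the Wakimoto realization; see \cite{Fr} and \cite[Sec.~3]{ACL}. Let $\mathfrak n$ be the Lie algebra of strictly lower triangular matrices, and $M$ the $\beta\gamma$-system of the corresponding unipotent group. It is freely generated by the entries $g_{ij}$, $i>j$, of a unitriangular matrix $g$ and by $\mathfrak n$-currents $X^L$. It is also freely generated by $g$ and by $\mathfrak n$-currents $X^R$ which commute with all $Y^L$. Here
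\[
X^L(z)g(w)\sim\frac{-Xg(w)}{z-w},\qquad X^R(z)g(w)\sim\frac{g(w)X}{z-w}.
\]
There is a weight-preserving homomorphism $V^k\to M\otimes\cH^{\otimes N}$ with $K(X)\mapsto X^L$ for $X\in\mathfrak n$ and $K^{ii}\mapsto b^i+h_i$. The $h_i\in M$ are the $\beta\gamma$-bilinear currents which generate the conjugation action of the torus. The image is killed by $\Res_z\epsilon_{i+1,i}^R(z)V_i(z)$. In this way $\cA$ maps to $\cB=M\otimes(\cH\otimes\cE)^{\otimes N}$.

Regard $\psi_a$ as a row and $\psi^*_a$ as a column of length $N$. The fermions $\psi_ag$ and $g^{-1}\psi_a^*$ commute with $\Delta(X)$ for $X\in\mathfrak n$. Hence
\[
g\mapsto g,\quad X^L\mapsto X^L+E(X),\quad\psi_a\mapsto\psi_ag,\quad\psi_a^*\mapsto g^{-1}\psi_a^*,\quad b^i\mapsto b^i
\]
preserves the operator products of the generators and defines an automorphism $\Phi$ of $\cB$. (This untwisting is the idea taken from \cite{ACL}.) We have
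\begin{equation}\label{eq:Phi}
\Phi(X^R+E(X))=X^R\quad(X\in\mathfrak n),\qquad \Phi(\Delta(\epsilon_{ii}))=\Delta(\epsilon_{ii}).
\end{equation}
Indeed, in each equality the two sides have conformal weight one and the same operator products with the images of the generators, while the centre of $\cB$ consists of scalars.

Let $\langle0|\colon M\to\C$ be the coefficient of the vacuum in the monomial basis. Define $\Upsilon=(\langle0|\otimes1)\Phi^{-1}$ on $\cB$. If $v\in\cA$, then $\Phi^{-1}v\in M'\otimes(\cH\otimes\cE)^{\otimes N}$, where $M'$ is the commutant of the $X^L$ in $M$. The algebra $M'$ is generated by the $X^R$. To see this, note that the modes $X^L_{(n)}$, $n\ge0$, act on polynomials in $g$ and its derivatives as translations of the jet group, whose invariants are constants.

Thus the torus weights of $M'$ are sums of roots of $\mathfrak n$, and only the vacuum has weight zero. It follows that $\langle0|$ is a homomorphism on $M'$, which vanishes on $X^R_{(n)}M'$ for all $n$ and on $(h_i)_{(n)}M'$ for $n\ge0$. Therefore $\Upsilon$ is a homomorphism on $\cA$. By \eqref{eq:Phi}, $\Upsilon(v)$ commutes with each $b^i+I^i$ and is killed by each $Q_i$.

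It remains to compute the images. The map $\Upsilon$ is the identity on $(\cH\otimes\cE)^{\otimes N}$. It vanishes on $(g_{ij})_{(-n)}\cB$ and on $\Delta(X)_{(-n)}\cB$ for $i>j$, $X\in\mathfrak n$, $n\ge1$. Every monomial of $h_i$ contains an entry of $g$ or a derivative of one. For weight reasons, so does every monomial in the image of $K^{ij}$, $i<j$. Hence, in $\widetilde J_{ab}$ and $W_x$, we may replace $K^{ii}$ by $b^i$, and $K^{ij}$ by $0$ for $i<j$ and by $-E^{ij}_{(-1)}$ for $i>j$. By Wick's theorem, for $i\ne j$,
\[
E^{ij}_{(-1)}E_x^{ji}=-\sum_{a,c}x_aE^j_{ac}E^i_{ca}+T^i_x+T^j_x-\partial E^j_x .
\]
Summing over $i>j$ and using $k+N-1=\kappa-1$ gives \eqref{eq:W}.
\end{proof}

\subsection{Principal bosonization}

Write $\psi_a(z)=\sum_n\psi_{ln+a}z^n$ and $\psi^*_a(z)=\sum_n\psi^*_{ln+a}z^{-n-1}$. The boson--fermion correspondence identifies the subspace $\cE_\sigma$ of charge $\sigma$ with $\Lambda$. The function $s_\lambda$ is the state with particles at the positions $\sigma+\lambda_t-t$, $t\ge1$. On $\cE_\sigma$ we have
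\begin{equation}\label{eq:bf}
\sum_m\psi_my^m=y^\sigma e^{\sum p_ny^n/n}e^{-\sum y^{-n}\partial_n},\qquad
\sum_m\psi^*_my^{-m}=y^{1-\sigma}e^{-\sum p_ny^n/n}e^{\sum y^{-n}\partial_n},
\end{equation}
and $I[-n]=p_{ln}$, $I[n]=ln\,\partial_{ln}$ for $n>0$.

Let $\cH_\eta$ be the Fock module with $b[0]=\eta$. The vectors of $\cH_\eta\otimes\cE_\sigma$ killed by all $b[n]+I[n]$, $n>0$, form a $\cV$-module. Projection to the highest vector of $\cH_\eta$ identifies it with $\Lambda$. A normally ordered operator commuting with $b+I$ then acts on $\Lambda$ by the rule
\begin{equation}\label{eq:rule}
b[-n]\mapsto0,\qquad b[0]\mapsto\eta,\qquad b[n]\mapsto-I[n]\quad(n>0),
\end{equation}
where $I[n]$ is placed on the right.

\begin{define}
The \emph{Fock module} $F=F(u,\sigma)=\Lambda^{\otimes N}$ over $\cA$ is the tensor product of these modules, with charges $\sigma_i$ and with $\eta_i$ determined by
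\[
u_i=\gamma\sigma_i-(1-\gamma)(\eta_i+i).
\]
\end{define}

The shift $(\sigma_i,\eta_i)\mapsto(\sigma_i+l,\eta_i+\kappa)$ preserves $u_i$. It is the spectral flow along $b^i+I^i$, which is trivial on $\cV$. So only the residues of the $\sigma_i$ modulo $l$ matter.

We grade $F$ by $\deg p^i_n=n$. The algebra $\cA$ is spanned by elements whose modes are homogeneous for this grading.

\begin{define}
A vector of $F$ is \emph{singular} if it is killed by all modes of $\cA$ of negative degree. Such vectors form a graded subspace $\Sing F$ containing $1$. The \emph{leading component} $\pr\chi\in\Lambda$ of $\chi\in F$ is obtained by setting $p^i_n=0$ for all $i\ge2$.
\end{define}

\section{Screening operators}\label{sec:scr}

\begin{define}
An ordered pair $(i,j)$, $i\ne j$, is \emph{resonant at} $(r,s)\in\mathbb Z_{>0}^2$ if
\begin{equation}\label{eq:res}
u_j-u_i=r-\gamma s,\qquad\sigma_j-\sigma_i\equiv r-s.
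\end{equation}
It is \emph{resonant} if this holds for some $(r,s)\in\mathbb Z_{>0}^2$.
\end{define}

For $r\ge1$ and $s\ge0$, define an operator of degree $rs$ on $\Lambda^{\otimes N}$ by
\[
\sQ_i^{r,s}=\Bigl\langle(y_1\cdots y_r)^{-s}\exp\Bigl(-\sum_n\frac{p_n(y)}n(p^i_n-p^{i+1}_n)\Bigr)\exp\Bigl(\sum_n\frac{p_n(y^{-1})}{\gamma_n}(\partial^i_n-\partial^{i+1}_n)\Bigr)\Bigr\rangle_r .
\]
By (U3) and (U4),
\begin{equation}\label{eq:Q1}
\sQ_i^{r,s}1=(-1)^{rs}P_{(r^s)}\big|_{p_n=p^i_n-p^{i+1}_n}.
\end{equation}

\begin{proposition}\label{prop:Q}
Suppose that \eqref{eq:res} holds for $j=i+1$, with $r\ge1$ and $s\ge0$. Let $F'$ be obtained from $F$ by adding $r$ to $u_i,\sigma_i$ and subtracting $r$ from $u_{i+1},\sigma_{i+1}$. Then $\sQ_i^{r,s}\colon F'\to F$ is a homomorphism of $\cW_i$-modules, and hence of $\cA$-modules.
\end{proposition}

\begin{proof}
All matrix elements involved are polynomial in the unconstrained $u_j$ and rational in $\gamma$, without poles in our range. So we may assume that $\gamma^{-1}=1+lm$ with $m\in\mathbb Z_{>0}$, that is, $\kappa=1/m$.

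Consider $Q_i$ on a Fock module with parameters $(v,\tau)$, and put $c=(v_{i+1}-v_i+1)/\gamma$. On this module $V_i(z)$ contains the factor $z^{(\eta_i-\eta_{i+1})/\kappa}$, and
\[
l(\eta_i-\eta_{i+1})/\kappa=c-(\tau_{i+1}-\tau_i+1).
\]
If $c\equiv\tau_{i+1}-\tau_i+1$, then $V_i(z)$ has integral powers of $z$. In this case $Q_i$ is defined, and it commutes with $\cW_i$ by the formula $[Q_i,Y(w,z)]=Y(Q_iw,z)$. It lowers $v_i,\tau_i$ by $1$ and raises $v_{i+1},\tau_{i+1}$ by $1$. Substituting $z=y^l$ and using \eqref{eq:bf}, \eqref{eq:rule} and $1+l/\kappa=\gamma^{-1}$, we get
\begin{equation}\label{eq:Qi}
Q_i=\pm\CT\ y^c\exp\Bigl(-\sum_n\frac{y^n}n(p_n^i-p_n^{i+1})\Bigr)\exp\Bigl(\sum_n\frac{y^{-n}}{\gamma_n}(\partial^i_n-\partial^{i+1}_n)\Bigr).
\end{equation}

Apply $Q_i$ to $F'$ a total of $r$ times, with variable $y_t$ at step $t$. At that step $c=(2t-1-r)/\gamma-s$. The congruence holds, because $\gamma^{-1}\equiv1$ and $\tau_{i+1}-\tau_i\equiv2t-2-r-s$. Normal ordering produces the factor
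\[
\prod_{t<t'}(1-y_t/y_{t'})^2(1-y_t^l/y_{t'}^l)^{2m}=\pm w_m\prod_ty_t^{(r+1-2t)/\gamma}.
\]
By (U4), $Q_i^r=\pm\CT(w_m)\,\sQ_i^{r,s}$.
\end{proof}

\section{Singular vectors and Uglov functions}\label{sec:main}

Call a partition $\lambda$ \emph{compatible} with $F$ if for every corner $(r,s)$ of $\lambda$ some pair $(1,j)$ is resonant at $(r,s)$. By \eqref{eq:sep}, different corners require different $j$, so $\lambda$ has at most $N-1$ corners.

\begin{theorem}\label{th:main}
Let $N,l\ge2$ and $\gamma\notin\Q_{\le0}\cup\{1\}$.
\begin{enumerate}
\item[\rm(a)] Let $\lambda$ have corners $(r_1,s_1),\dots,(r_p,s_p)$, where $r_1>\dots>r_p$ and $p<N$. Suppose that $(1,j+1)$ is resonant at $(r_j,s_j)$ for $1\le j\le p$. Then
\[
\chi=\sQ_1^{r_1,s_1}\sQ_2^{r_2,s_2-s_1}\cdots\sQ_p^{r_p,s_p-s_{p-1}}1
\]
is a singular vector of $F$, and $\pr\chi$ is a nonzero multiple of $P^{(\gamma,l)}_\lambda$.
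\item[\rm(b)] For every $F$, the leading component of any singular vector is a linear combination of the $P^{(\gamma,l)}_\lambda$ with $\lambda$ compatible with $F$.
\item[\rm(c)] The map $\pr$ is injective on $\Sing F$ if and only if no pair $(i,j)$ with $2\le i<j$ is resonant. In this case it is an isomorphism
\[
\Sing F\ \cong\bigoplus_{\lambda\ \mathrm{compatible}}\C\,P_\lambda^{(\gamma,l)}.
\]
\item[\rm(d)] The module $F$ is irreducible if and only if no pair is resonant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:two}
Let $N=2$. The module $F$ has a nonzero singular vector of degree $n>0$ if and only if $(1,2)$ is resonant at some $(r,s)$ with $rs=n$. This vector is unique up to a scalar, and equals $P^{(\gamma,l)}_{(r^s)}$ evaluated at $p_m=p^1_m-p^2_m$.
\end{corollary}

\begin{proof}
The condition in (c) is empty, and nonempty compatible partitions are rectangles. By \eqref{eq:sep}, at most one of them has size $n$. Now use \eqref{eq:Q1}.
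\end{proof}

\begin{remark}
Let $N=l=2$, $\gamma=\beta^{-2}$ and $p_n=p^1_n-p^2_n$. In the odd bosonization of \cite{BV}, the odd and even parts in $y$ of the exponential in \eqref{eq:Qi} are, up to normalization, the NSR screening currents $f(y^2)\no{e^{\beta\int a}}$ of the two sectors. The parity of $\sigma_2-\sigma_1$ selects the sector, and Corollary~\ref{cor:two} gives the vectors of \cite[Theorem 6.1]{BV}.
\end{remark}

\begin{remark}
The values $\gamma=0$ and $\gamma=1$ correspond to the critical level and to $k=\infty$. At negative rational $\gamma$ Uglov functions can have poles. For example, $P_{(2)}^{(\gamma,2)}=m_{(2)}+\frac2{1+\gamma}m_{(1,1)}$. At such $\gamma$ the leading Laurent coefficient of the vector in (a) is still singular, by continuity, but we do not prove a classification there. For $N\ge3$ we also do not classify the singular vectors with zero leading component.
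\end{remark}

\begin{example}
Let $N=2$, $l=3$ and $\sigma_1\equiv\sigma_2$. For $u_2-u_1=2-2\gamma$ the singular vector of degree $4$ is
\[
P^{(\gamma,3)}_{(2,2)}=s_{(2,2)}+\frac{1-\gamma}{1+2\gamma}\,s_{(1,1,1,1)}.
\]
\end{example}

\begin{example}
Let $N=3$, let $\gamma$ be irrational, and take $u=(0,2-\gamma,1-2\gamma)$, $\sigma=(0,1,-1)$. For every $l$ the space $\Sing F$ has dimension four. It has a basis with leading components $1$, $P_{(2)}$, $P_{(1,1)}$, $P_{(2,1)}$.
\end{example}

\subsection{Proof of Theorem \ref{th:main}}

We use the following proposition, which is proved in Section~\ref{sec:Ham}.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item[\rm(i)] The space $\pr(\Sing F)$ lies in the span of the $P_\lambda$ with $\lambda$ compatible.
\item[\rm(ii)] If no pair $(i,j)$ with $2\le i<j$ is resonant, then $\pr$ is injective on $\Sing F$.
\item[\rm(iii)] If no pair is resonant, then $F$ is irreducible.
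\end{enumerate}
\end{proposition}

Part (b) of the theorem is (i). For the other parts we need to permute tensor factors. Let $F^{(i)}$ be obtained from $F$ by interchanging $(u_i,\sigma_i)$ and $(u_{i+1},\sigma_{i+1})$. For an operator $A$, let $\langle A\rangle_F$ be the coefficient of $1$ in $A\cdot1$.

\begin{lemma}\label{lem:perm}
We have $\langle A\rangle_F=\langle A\rangle_{F^{(i)}}$ for every product $A$ of modes of $\cW_i$. If neither $(i,i+1)$ nor $(i+1,i)$ is resonant, there is a graded isomorphism of $\cA$-modules $F\cong F^{(i)}$ which acts only on the factors $i,i+1$ and fixes $1$.
\end{lemma}

\begin{proof}
Both sides of the equality are polynomial in $u$. So it suffices to check it when $u_{i+1}-u_i$ is a positive integer $r\equiv\sigma_{i+1}-\sigma_i$. Then the module $F'$ of Proposition~\ref{prop:Q}, with $s=0$, is $F^{(i)}$. The homomorphism $\sQ_i^{r,0}$ preserves the degree and fixes $1$, which proves the equality.

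In the nonresonant case, the factors $i,i+1$ form an irreducible $\cW$-module in either order, by Proposition~\ref{prop:upper}(iii) for $N=2$. In such a module $A\cdot1=0$ if and only if $\langle BA\rangle=0$ for all $B$. Hence $A\cdot1\mapsto A\cdot1$ is an isomorphism of the two $\cW$-modules. Tensoring it with the identity gives an isomorphism of $\cW_i$-modules.
\end{proof}

\noindent\textbf{Part (a).} Let $\mu$ be $\lambda$ with its first $s_1$ rows deleted. In the source of $\sQ_1^{r_1,s_1}$, the pair $(2,j+1)$ is resonant at $(r_j,s_j-s_1)$ for $2\le j\le p$, and these are the corners of $\mu$. By induction and Proposition~\ref{prop:Q}, the product of operators defining $\chi$ is a homomorphism of $\cA$-modules. So $\chi$ is singular.

Also by induction, $\chi=\sQ_1^{r_1,s_1}\chi'$, where $\chi'$ does not depend on the $p^1_n$ and becomes a nonzero multiple of $P_\mu(p^2)$ when $p^i_n=0$ for $i\ge3$. Put $r=r_1$ and $s=s_1$. By (U3), up to a nonzero factor,
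\[
\pr\chi=\sum_\nu(-1)^{|\nu|}P_\nu\,\bigl\langle(y_1\cdots y_r)^{-s}P^*_{\nu'}(y)P^*_{\mu'}(y^{-1})\bigr\rangle_r .
\]
Since $\mu_1\le r$, (U4) shows that exactly one term is nonzero. It has $\nu'=\mu'+(s^r)$, that is, $\nu=\lambda$.

\medskip\noindent\textbf{Part (c).} The modes of $\cA$ depend continuously on $(\gamma,u)$, and projective spaces are compact. Hence a sequence of lines of singular vectors of a fixed degree has a limit point which is singular at the limiting parameters. Note also that the isomorphisms of Lemma~\ref{lem:perm} with $i\ge2$ preserve leading components.

Suppose that $(i,j)$ is resonant at $(r,s)$, where $2\le i<j$. Perturb all $u_t$ with $t\ne i,j$ generically. Lemma~\ref{lem:perm} then lets us move the factor $j$ to position $i+1$. There \eqref{eq:Q1} is a nonzero singular vector of degree $rs$ with zero leading component. Passing to the limit, we see that $\pr$ is not injective on $\Sing F$.

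Suppose now that there is no such pair, so that $\pr$ is injective by (ii). Let $\lambda$ be compatible, with corners $(r_t,s_t)$ matched to distinct indices $j_t$. Perturb $\gamma$ to an irrational value, keeping $u_{j_t}=u_1+r_t-\gamma s_t$, and perturb the other $u_j$, $j\ge2$, generically. For $t\ne t'$ the numbers $r_t-r_{t'}$ and $s_t-s_{t'}$ have opposite signs. Hence no pair inside $\{2,\dots,N\}$ is now resonant.

By Lemma~\ref{lem:perm} we can arrange the factors as in (a), and we obtain a singular vector of degree $|\lambda|$ with leading component $P_\lambda$. In the limit we get a nonzero $\chi\in\Sing F$ with $\pr\chi\in\C P_\lambda$. By injectivity $\pr\chi\ne0$. Together with (i), this proves (c).

\medskip\noindent\textbf{Part (d).} One implication is (iii). For the other, let $B$ and $A$ run over products of modes of $\cA$ of degrees $-n$ and $n$. The module $F$ is irreducible if and only if, for every $n$, the pairing $\langle BA\rangle_F$ has rank equal to the dimension of the degree $n$ part of $F$. By Lemma~\ref{lem:perm}, this condition does not depend on the order of the factors. So if some pair is resonant at $(r,s)$, we may assume that it is $(1,2)$. The image of $\sQ_1^{r,s}$ is then a nonzero submodule contained in degrees at least $rs$.\hfill$\square$

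\section{Hamiltonians}\label{sec:Ham}

This section proves Proposition~\ref{prop:upper}. For $a\in\mathbb Z/l\mathbb Z$ and $d>0$, consider the operators
\[
e_{a,d}=\sum_{m\equiv a}\psi_m\psi^*_{m+d},\qquad f_{a,d}=\sum_{m\equiv a}\psi_{m+d}\psi^*_m,\qquad n_a=E_{aa}[0]
\]
on $\cE_\sigma=\Lambda$. These are the modes of the $E_{ab}$. We abbreviate $e_a=e_{a,1}$, so that $\sum_ae_a=\partial_1$. Bold letters denote sums over the $N$ factors.

By \eqref{eq:J} and \eqref{eq:rule}, the mode $\widetilde J_{ab}[n]$ acts on $F$ as $J_{ab}[n]$, with two exceptions. A scalar is added if $a=b$ and $n=0$, and $\kappa^{-1}\mathbf I[n]$ is added if $a=b$ and $n>0$. Since $1+l/\kappa\ne0$, all of $\mathbf e_{a,d}$, $\mathbf f_{a,d}$, $\mathbf n_a$ are linear combinations of modes of $\cA$ of the same degree.

With $0\le a<l$ in the last sum, put
\[
D=(\kappa-1)T_x[0]+\sum_{n>0}E_x[-n]I[n]+\sum_{a,d}x_{a+d}f_{a,d}e_{a,d}+\sum_ax_a\Bigl(\frac{n_a(n_a-1)}2+\frac{\kappa a}l\,n_a\Bigr).
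\]
Let $\sh^i=(1-\gamma)D^i+(u_i-\gamma\sigma_i)E^i_x[0]+\mathrm{const}$, where the constant is chosen so that $\sh^i\cdot1=0$. Define
\begin{equation}\label{eq:H}
\sH_x=\sum_i\sh^i+(1-\gamma)\sum_{i<j}\sum_{a,d}(x_{a+d}-x_a)\,e^i_{a,d}f^j_{a,d}.
\end{equation}
This triangular form is familiar from affine Yangians \cite{MO}, whose action on Uglov functions is described in \cite{Ug,Ko}. Resonance conditions similar to \eqref{eq:res} occur for quantum toroidal algebras \cite{FJMM}. We prove what we need directly.

\begin{lemma}
The operator $\sH_x$ preserves $\Sing F$ and every submodule of $F$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:rule}, the operator $-W_x[0]$ acts on $F$ as
\begin{multline*}
\sum_i\Bigl((\kappa-1)T^i_x[0]+\sum_{n>0}E^i_x[-n]I^i[n]+(N-i-\eta_i)E^i_x[0]\Bigr)+\frac{\sum_i\eta_i}\kappa J_x[0]\\
-\frac1\kappa\sum_{n>0}J_x[-n]\mathbf I[n]-\sum_{i<j}\sum_a\Bigl(x_an^i_an^j_a+\sum_d\bigl(x_{a+d}f^i_{a,d}e^j_{a,d}+x_ae^i_{a,d}f^j_{a,d}\bigr)\Bigr).
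\end{multline*}
Comparing this with \eqref{eq:H}, we find
\[
\frac{\sH_x}{1-\gamma}=-W_x[0]+\sum_{a,d}x_{a+d}\mathbf f_{a,d}\mathbf e_{a,d}+\frac1\kappa\sum_{n>0}J_x[-n]\mathbf I[n]+(\text{a polynomial in the }\mathbf n_a).
\]
So $\sH_x$ preserves submodules. The two sums vanish on $\Sing F$. Modes of degree zero preserve $\Sing F$, because the commutator of two modes is a linear combination of modes.
\end{proof}

\begin{lemma}\label{lem:eig}
The operators $\sh^i$ and $n_a$ are self-adjoint for the form of {\rm(U1)}, and the $P_\lambda$ are their eigenvectors. The eigenvalue of $n_a$ is the same as on $s_\lambda$, and that of $\sh^i$ is
\[
\varepsilon_i(\lambda)=\sum_{t\ge1}\bigl(x_{\sigma_i+\lambda_t-t}\,(u_i+\lambda_t-\gamma t)-x_{\sigma_i-t}\,(u_i-\gamma t)\bigr).
\]
\end{lemma}

\begin{proof}
We use the standard identity
\begin{equation}\label{eq:T0}
T_x[0]=\sum_mx_m\lfloor m/l\rfloor\no{\psi_m\psi^*_m}=\sum_ax_a\Bigl(\sum_{n>0}E_{aa}[-n]E_{aa}[n]+\frac{n_a(n_a-1)}2\Bigr).
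\end{equation}
Write $E_{aa}=\bar E_{aa}+I/l$. Then
\[
D=\sum_{n>0}\Bigl(\frac\kappa lI[-n]E_x[n]+\frac{\kappa+l}lE_x[-n]I[n]\Bigr)+D',
\]
where $D'$ is a linear combination of the $\bar E_{aa}[-n]\bar E_{aa}[n]$, of the $f_{a,d}e_{a,d}$ with $d\not\equiv0$, and of a polynomial in the $n_a$.

The operators $\bar E_{aa}[n]$, $n_a$, and $e_{a,d},f_{a,d}$ with $d\not\equiv0$ commute with all $I[m]$. So they act only on the variables $p_m$ with $m\not\equiv0$. On these variables our form is the Hall form, for which $\psi_m$ is adjoint to $\psi_m^*$. Hence $n_a$ and $D'$ are self-adjoint. The adjoint of $I[-n]$ is $\gamma^{-1}I[n]=\frac{\kappa+l}\kappa I[n]$, so $D$ is self-adjoint as well.

Next we show that $D$ is triangular on Schur functions. Its first and last terms are diagonal. The two middle terms add up to
\[
\sum_{d>0}\sum_{m,m'}x_{m+d}\bigl(\delta_{d\equiv0}+\delta_{m'-d\equiv m}\bigr)\psi_{m+d}\psi^*_m\psi_{m'-d}\psi^*_{m'}.
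\]
A nonzero summand with $m'\ne m+d$ moves two particles from $m,m'$ to two other positions $c=m+d$ and $c'=m'-d$. Its coefficient $x_c(\delta_{c\equiv m}+\delta_{c'\equiv m})$ is symmetric in $m,m'$, since $c+c'=m+m'$. If $c>\max(m,m')$, the summand therefore cancels against the one with the same $c,c'$ and with $m,m'$ interchanged. Otherwise $m<c,c'<m'$, and the summand lowers the partition in the dominance order.

The summands with $m'=m+d$ are diagonal. They contribute $x_{m'}(\delta_{m\equiv m'}+1)$ for each pair $m<m'$ with $m$ empty and $m'$ occupied. The terms with $\delta_{m\equiv m'}$ give the eigenvalue of $\sum_{a,n}x_aE_{aa}[-n]E_{aa}[n]$. The other terms give $\sum_tx_{m_t}\lambda_t$, where $m_t=\sigma+\lambda_t-t$. By \eqref{eq:T0}, the diagonal entry of $D$ at $s_\lambda$ is that of
\[
\frac\kappa l\sum_mx_m\,m\,\no{\psi_m\psi_m^*}+\sum_tx_{m_t}\lambda_t .
\]
Since $(1-\gamma)\kappa/l=\gamma$, the diagonal entry of $\sh^i$ is $\varepsilon_i(\lambda)$. Finally, by (U1), a self-adjoint triangular operator is diagonal on the $P_\lambda$, with the same diagonal entries.
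\end{proof}

Say that a corner $(r,s)$ in the factor $i$ has \emph{colour} $a$ if $\sigma_i+r-s\equiv a+1$. The different $e_a$ shift the eigenvalues of $(n_0,\dots,n_{l-1})$ differently. So (U2) and Lemma~\ref{lem:eig} give
\begin{equation}\label{eq:Pieri}
e_aP_\lambda=\sum_{(r,s)\text{ of colour }a}c_\lambda^{r,s}P_{\lambda-(r,s)}.
\end{equation}

For $N\ge1$, let $S(F)$ be the largest subspace of $F$ which is stable under all $\sH_x$ and killed by all $\mathbf e_a$. It is graded, and it contains $\Sing F$. We prove (i) and (ii) for $S(F)$ in place of $\Sing F$.

\medskip\noindent\textbf{Proof of (i).} Fix $a$. Take $x_{a+1}=\frac12$, $x_a=-\frac12$, and the other entries of $x$ zero. For a corner $(r,s)$ of colour $a$ we then have
\begin{equation}\label{eq:jump}
\varepsilon_i(\lambda)-\varepsilon_i(\lambda-(r,s))=u_i+r-\gamma s-\tfrac12 .
\end{equation}
Let $j_1<\dots<j_p$ be the indices $j\ge2$ with $\sigma_j\equiv a+1$. For $\chi\in F$ let $\chi_j=\pr(\partial^j_1\chi)$. Define linear maps $Y_t\colon S(F)\to\Lambda$ by
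\[
Y_t\chi=e_a\pr\chi+\chi_{j_1}+\dots+\chi_{j_t},\qquad0\le t\le p.
\]
Then $Y_p\chi=\pr(\mathbf e_a\chi)=0$. From \eqref{eq:H}, and \eqref{eq:jump} with $r=s=1$, we obtain
\[
\pr\sH_x=\sh^1\pr,\qquad(\sH_x\chi)_{j_t}=\bigl(\sh^1+u_{j_t}+\tfrac12-\gamma\bigr)\chi_{j_t}+(1-\gamma)Y_{t-1}\chi .
\]
For a linear map $Y\colon S(F)\to\Lambda$, put $\mathcal DY=\sh^1Y-Y\sH_x-\frac12Y$. The second equality becomes
\[
(\mathcal D+u_{j_t}+1-\gamma)Y_t=(\mathcal D+u_{j_t})Y_{t-1}.
\]
Since $Y_p=0$, it follows that $\prod_t(\mathcal D+u_{j_t})\,Y_0=0$.

The space $\pr S(F)$ is stable under the diagonalizable operator $\sh^1$, so it is spanned by eigenvectors. Let $\sum_\lambda b_\lambda P_\lambda$ be one of them. By \eqref{eq:Pieri} and \eqref{eq:jump}, the last identity gives
\[
\sum_\lambda\ \sum_{(r,s)\text{ of colour }a}b_\lambda c_\lambda^{r,s}\prod_t\bigl(u_{j_t}-u_1-r+\gamma s\bigr)\,P_{\lambda-(r,s)}=0 .
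\]
No cancellation can occur in this sum. Indeed, suppose that $\lambda-(r,s)=\tilde\lambda-(\tilde r,\tilde s)$ for two different partitions with $b_\lambda b_{\tilde\lambda}\ne0$. Then $(r-\tilde r)(s-\tilde s)<0$. On the other hand, $\varepsilon_1(\lambda)=\varepsilon_1(\tilde\lambda)$ and \eqref{eq:jump} give $r-\gamma s=\tilde r-\gamma\tilde s$, contradicting \eqref{eq:sep}.

Thus, if $b_\lambda\ne0$, each corner $(r,s)$ of $\lambda$ of colour $a$ satisfies $u_{j_t}-u_1=r-\gamma s$ for some $t$. Moreover $\sigma_{j_t}\equiv a+1\equiv\sigma_1+r-s$, so $(1,j_t)$ is resonant at $(r,s)$. Since $a$ was arbitrary, (i) follows.

\medskip\noindent\textbf{Proof of (ii).} We use induction on $N$, the case $N=1$ being trivial. Write $F=\Lambda\otimes\bar F$, and let $\bar\sH_x$, $\bar{\mathbf e}_a$ be the operators of $\bar F$. By induction and (i), $S(\bar F)=\C\cdot1$.

Let $\bar F_d$ be the part of degree $d$, and let $S_d$ be the projection of $S(F)\cap(\Lambda\otimes\bar F_{\ge d})$ to $\Lambda\otimes\bar F_d$. The terms of \eqref{eq:H} with $i=1<j$ raise the degree in $\bar F$. So $S_d$ is stable under $\sh^1+\bar\sH_x$. It is also killed by $\bar{\mathbf e}_a$, because $e^1_a$ preserves the degree in $\bar F$.

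The vectors $(\xi\otimes1)v$, with $\xi\in\Lambda^*$ and $v\in S_d$, therefore span a subspace of $\bar F_d$ which is stable under all $\bar\sH_x$ and killed by all $\bar{\mathbf e}_a$. This subspace lies in $S(\bar F)$, so $S_d=0$ for $d>0$. Hence a vector of $S(F)$ with zero leading component vanishes.

\medskip\noindent\textbf{Proof of (iii).} Let $F^{\mathrm{op}}$ be $F$ with the order of the factors reversed. By (i) and (ii), $S(F)=S(F^{\mathrm{op}})=\C\cdot1$. In a nonzero submodule of $F$, a nonzero vector whose top degree is minimal is singular. So every nonzero submodule contains $1$.

It remains to show that the submodule $F^0$ generated by $1$ is all of $F$. Equip $F$ with the tensor power of the form of (U1). Only $d\not\equiv0$ contributes to \eqref{eq:H}, and for such $d$ the operator $e_{a,d}$ is adjoint to $f_{a,d}$. By Lemma~\ref{lem:eig}, the adjoint of $\sH_x$ is the corresponding operator of $F^{\mathrm{op}}$. The orthogonal complement of $F^0$ is graded, and it is stable under these adjoints and under the $\mathbf e_a$. If it were nonzero, its lowest graded part would lie in $S(F^{\mathrm{op}})=\C\cdot1$. This is impossible, because $1\in F^0$ has norm $1$.\hfill$\square$

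\begin{thebibliography}{AMOS95}

\bibitem[ACL19]{ACL} T.~Arakawa, T.~Creutzig, A.~Linshaw, \emph{W-algebras as coset vertex algebras}, Invent. Math. 218 (2019), arXiv:1801.03822.

\bibitem[AKOS96]{AKOS} H.~Awata, H.~Kubo, S.~Odake, J.~Shiraishi, \emph{Quantum $W_N$ algebras and Macdonald polynomials}, Comm. Math. Phys. 179 (1996), arXiv:q-alg/9508011.

\bibitem[AMOS95]{AMOS} H.~Awata, Y.~Matsuo, S.~Odake, J.~Shiraishi, \emph{Excited states of Calogero--Sutherland model and singular vectors of the $W_N$ algebra}, Nucl. Phys. B 449 (1995), arXiv:hep-th/9503043.

\bibitem[BBT13]{BBT} A.~Belavin, M.~Bershtein, G.~Tarnopolsky, \emph{Bases in coset conformal field theory from AGT correspondence and Macdonald polynomials at the roots of unity}, JHEP 03 (2013) 019, arXiv:1211.2788.

\bibitem[BF11]{BF} V.~Belavin, B.~Feigin, \emph{Super Liouville conformal blocks from $\mathcal N=2$ $SU(2)$ quiver gauge theories}, JHEP 07 (2011) 079, arXiv:1105.5800.

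\bibitem[BV22]{BV} M.~Bershtein, A.~Vargulevich, \emph{NSR singular vectors from Uglov polynomials}, arXiv:2202.11810.

\bibitem[CL19]{CL} T.~Creutzig, A.~Linshaw, \emph{Cosets of affine vertex algebras inside larger structures}, J. Algebra 517 (2019), arXiv:1407.8512.

\bibitem[FJMM13]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, \emph{Representations of quantum toroidal $\mathfrak{gl}_n$}, J. Algebra 380 (2013).

\bibitem[Fre05]{Fr} E.~Frenkel, \emph{Wakimoto modules, opers and the center at the critical level}, Adv. Math. 195 (2005).

\bibitem[IOY14]{IOY} H.~Itoyama, T.~Oota, R.~Yoshioka, \emph{$q$-Virasoro/W algebra at root of unity and parafermions}, arXiv:1408.4216.

\bibitem[Kod15]{Ko} R.~Kodera, \emph{Affine Yangian action on the Fock space}, arXiv:1506.01246.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

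\bibitem[MO19]{MO} D.~Maulik, A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MY95]{MY} K.~Mimachi, Y.~Yamada, \emph{Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials}, Comm. Math. Phys. 174 (1995).

\bibitem[NT11]{NT} T.~Nishioka, Y.~Tachikawa, \emph{Central charges of para-Liouville and Toda theories from M5-branes}, Phys. Rev. D 84 (2011), arXiv:1106.1172.

\bibitem[SKAO96]{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata, S.~Odake, \emph{A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions}, Lett. Math. Phys. 38 (1996), arXiv:q-alg/9507034.

\bibitem[Spo14]{Sp} L.~Spodyneiko, \emph{AGT correspondence, Ding--Iohara algebra at roots of unity and Lepowsky--Wilson construction}, arXiv:1409.3465.

\bibitem[Ugl98]{Ug} D.~Uglov, \emph{Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model}, Comm. Math. Phys. 191 (1998).

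\bibitem[Yan15]{Ya} S.~Yanagida, \emph{Singular vectors of $N=1$ super Virasoro algebra via Uglov symmetric functions}, arXiv:1508.06036.

\end{thebibliography}

\end{document}
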